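\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\lap}{\triangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{abstract}
We show that Reilly's lower bound for the first Dirichlet eigenvalue does not extend to mean convex domains in CR geometry. In every dimension there is a pseudohermitian manifold with $p$-minimal boundary which satisfies the Lichnerowicz condition and has a smaller first eigenvalue than the hemisphere. We then replace the mean curvature by a weighted trace of the second fundamental form and prove the sharp bound on CR manifolds of dimension at least five and on quaternionic contact manifolds of dimension at least eleven. The torsion and the characteristic set of the boundary are arbitrary. Equality holds only for the Sasakian, respectively the 3-Sasakian, hemisphere.
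\end{abstract}

\title[The Reilly first eigenvalue theorem]{The Reilly first eigenvalue theorem on CR and quaternionic contact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The first Dirichlet eigenvalue theorems}

This article answers the question whether Reilly's hemisphere theorem, recalled in Section \ref{ss:riem}, holds for the sub-Laplacian of a CR manifold. With the usual mean curvature condition on the boundary it does not. With a weighted mean curvature it does, and the same is true on quaternionic contact (abbr. qc) manifolds.

We treat the two geometries together. Put $k=1$ for a strictly pseudoconvex pseudohermitian manifold and $k=3$ for a qc manifold. The horizontal space $H$ has rank $N=(k+1)n$ and carries a metric $g$ and almost complex structures $I_1,\dots,I_k$. The connection $\nabla$ is that of Tanaka--Webster or of Biquard, and $\lap f=-\operatorname{tr}_H\nabla^2f$. With the torsion tensors $A$, $T^0$, $U$ and the normalized qc-scalar curvature $S$ of Section \ref{ss:str}, let
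\begin{align*}
\cL(X,Y)&=\frac1{n+1}\big[\Ric(X,Y)+4A(JX,Y)\big] &&\text{if } k=1,\\
\cL&=2Sg+\frac{2(2n+3)}{2n+1}T^0+\frac{4(2n-1)(n+2)}{(2n+1)(n-1)}U &&\text{if } k=3.
\end{align*}
The Lichnerowicz condition, scaled so that it is an equality on the standard sphere, is
\begin{equation}\label{e:Lich}
\cL(X,X)\ge (k+1)\,g(X,X),\qquad X\in H.
\end{equation}

Let $M$ be compact and connected, with smooth non-empty boundary. Its first Dirichlet eigenvalue $\lambda_1(M)$ is the infimum of $\int_M|\nabla u|^2/\int_Mu^2$ over the non-zero smooth functions $u$ with compact support in the interior. A boundary point is \emph{characteristic} if $H\subset T\partial M$ at that point. At the other boundary points there is an outward unit vector $\nu\in H$ orthogonal to $H\cap T\partial M$, and we set
\[
\II(X,Y)=g(\nabla_X\nu,Y),\quad X,Y\in H\cap T\partial M,\qquad
\cH=\operatorname{tr}\II,\qquad \ell=\sum_{s=1}^k\II(I_s\nu,I_s\nu).
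\]
Thus $\cH$ is the horizontal mean curvature, known in the CR case as the $p$-mean curvature.

\begin{thrm}\label{t:main}
Let $n\ge2$ and let $M$ be a compact connected strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$, or a compact connected qc manifold of dimension $4n+3$, with smooth non-empty boundary. Suppose that \eqref{e:Lich} holds and that at the non-characteristic boundary points
\begin{equation}\label{e:bdry}
\cH-\frac3{2n+1}\,\ell\ge0\quad\text{(CR case)},\qquad\qquad
\cH-\frac3{4n-1}\,\ell\ge0\quad\text{(qc case)}.
\end{equation}
Then $\lambda_1(M)\ge 2n$, respectively $\lambda_1(M)\ge4n$. Equality holds if and only if $M$ is isomorphic to a hemisphere of the standard Sasakian, respectively 3-Sasakian, unit sphere.
\end{thrm}

Condition \eqref{e:bdry} holds, in particular, if the boundary is horizontally convex, $\II(X,X)\ge0$. Our second theorem shows that the term $\ell$ cannot be dropped.

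\begin{thrm}\label{t:counter}
Let $n\ge1$ and $c<\frac1{2n-1}$. There are a strictly pseudoconvex pseudohermitian structure on $S^{2n+1}$ satisfying \eqref{e:Lich} and a smoothly bounded compact domain $M\subset S^{2n+1}$ such that $\cH-c\,\ell=0$ at all non-characteristic points of $\partial M$, while
\[
\lambda_1(M)<2n .
\]
In particular, Reilly's estimate fails in every dimension for $p$-minimal boundaries.
\end{thrm}

The weight $3/(2n+1)$ in \eqref{e:bdry} is therefore within a factor of three of the smallest possible one. When $n=1$ we have $\cH=\ell$, so the example has $\II=0$. Hence the restriction $n\ge2$ in the CR part of Theorem \ref{t:main} is necessary. We do not decide what happens for the weights $1/(2n-1)\le c<3/(2n+1)$, for mean convex boundaries when the torsion vanishes, or on qc manifolds of dimension seven.

The proof of Theorem \ref{t:main} uses one symmetric tensor, built from the trace-free horizontal Hessian, whose divergence contains no vertical derivatives. Its flux through the boundary is given by \eqref{e:bdry}. An eigenfunction need not be smooth at characteristic points, cf. \cite{Je}, so the divergence theorem cannot be applied directly. However, the tensor is controlled by the positive term of the identity itself, which lets us cut off the characteristic set. In the case of equality we show that the torsion vanishes and then pass to the associated Riemannian metric.

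For Theorem \ref{t:counter} we concentrate Ricci curvature in a tube of radius $\sqrt\delta$ about a Reeb orbit. This raises the eigenvalue by at most $O(\delta^n)$. The extra curvature leaves room for torsion near the two characteristic points of the equator. With this torsion a $p$-minimal boundary can be pushed outwards, which lowers the eigenvalue by a multiple of $\delta^{n-1/2}$.

\subsection{Riemannian and K\"ahler cases}\label{ss:riem}

On a closed Riemannian $n$-manifold with $\Ric\ge n-1$ the first positive eigenvalue is at least $n$ by Lichnerowicz \cite{Li}, and by Obata \cite{Ob} only the unit sphere attains this value. Reilly \cite{Re} proved the same bound for the first Dirichlet eigenvalue when the boundary has non-negative mean curvature, and showed that the hemisphere is the only extremal. For K\"ahler manifolds with $\Ric\ge K>0$, Guedj, Kolev and Yeganefar \cite{GKY} obtained the improved bound $2K$ on convex domains.

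\subsection{The CR and qc cases}

On closed CR manifolds the estimate under \eqref{e:Lich} is due to Greenleaf \cite{Gr}, Li and Luk \cite{LL} and, in dimension three with a non-negative Paneitz operator, Chiu \cite{Chi}. For $n\ge2$ rigidity was proven by Ivanov and Vassilev \cite{IV} for divergence-free torsion and by Li and Wang \cite{LW} in general. The qc estimate and rigidity theorem for $n\ge2$ are due to Ivanov, Petkov and Vassilev \cite{IPV1,IPV3}.

The closest work on manifolds with boundary is that of S.-C. Chang, C.-W. Chen and C.-T. Wu \cite{CCW1}, who introduced a CR Reilly formula. Theorem 1.2 of the arXiv version of \cite{CCW1} asserts the sharp Dirichlet estimate for $n\ge2$ under \eqref{e:Lich} and $\cH\ge0$. Our Theorem \ref{t:counter} shows that this assertion is not correct. The term $\ell$ is missing from the boundary integrals there, see for example \cite[Lemma 4.1]{CCW1}. S.-C. Chang, D. Chen and C.-T. Wu \cite[Theorem 1.3]{CCW2} gave a weighted Dirichlet estimate under sign conditions on the boundary. They also stated the hemisphere conclusion in the case of equality, referring to the method of \cite{LW} for the vanishing of the torsion. Both papers apply to the eigenfunction a formula derived for functions smooth up to the boundary.

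The CR part of Theorem \ref{t:main} follows the same Bochner method. What it adds is the single condition \eqref{e:bdry}, the treatment of characteristic points, and a proof of the vanishing of the torsion which needs no integration by parts. We know of no earlier form of Theorem \ref{t:counter} or of the qc part of Theorem \ref{t:main}. A different lower bound for $\lambda_1$, in terms of lengths of geodesics and sharp on both hemispheres, was found by Prandi, Rizzi and Seri \cite{PRS}. A Reilly formula for the CR Dirac operator appears in \cite{CCK}.

\subsection{Conventions}
\begin{enumerate}[label=\alph*)]
\item The letters $X,Y,Z$ stand for horizontal vectors, and $\nabla f$ is the horizontal gradient.
\item $\{e_a\}_{a=1}^N$ is a local orthonormal frame of $H$. A repeated $e_a$ is summed over.
\item The indices $s,t$ run from $1$ to $k$. If $k=1$ we write $\theta,\xi,J,\omega$ for $\eta_1,\xi_1,I_1,\omega_1$.
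\item We put $m=N+2-k$, so that \eqref{e:bdry} reads $m\cH-3\ell\ge0$ in both geometries.
\item Symmetric $2$-tensors on $H$ are identified with endomorphisms, and $\dv B(X)=(\nabla_{e_a}B)(X,e_a)$.
\item $C$ is a positive constant which may change from line to line.
\end{enumerate}

\section{Proof of the hemisphere theorem}

\subsection{The structures and their canonical connections}\label{ss:str}

The facts collected here can be found, with our conventions, in \cite[Section 2]{IV} and \cite[Section 2]{IPV3}; see also \cite{Lee,Biq,IMV}. Locally $H$ is the common kernel of $1$-forms $\eta_s$ with $d\eta_s|_H=2\omega_s$, where $\omega_s(X,Y)=g(I_sX,Y)$. For $k=3$ the $I_s$ satisfy the quaternion relations. The Reeb fields are denoted by $\xi_s$. The connection $\nabla$ preserves $H$, the Riemannian metric $h=g+\sum_s\eta_s^2$, and the tensors $\sum_sI_s\otimes I_s$ and $\sum_sI_s\otimes\xi_s$. Its torsion satisfies $T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s$. Integrals are taken with respect to the volume of $h$, for which the divergence of a horizontal field $X$ is $g(\nabla_{e_a}X,e_a)$. The Ricci identities are
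\begin{equation}\label{e:Ricci}
\begin{aligned}
\nabla^2f(X,Y)-\nabla^2f(Y,X)&=-2\sum_s\omega_s(X,Y)\,df(\xi_s),\\
\nabla^2f(X,\xi_s)-\nabla^2f(\xi_s,X)&=g(T(\xi_s,X),\nabla f),\\
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)&=-R(X,Y,Z,\nabla f)-2\sum_s\omega_s(X,Y)\nabla^2f(\xi_s,Z).
\end{aligned}
\end{equation}
Besides $\Ric(X,Y)=R(e_a,X,Y,e_a)$ we need the two traces
\[
\cT(X,Y)=\sum_sg(T(\xi_s,I_sX),Y),\qquad \cR(X,Y)=\sum_sR(e_a,I_sX,Y,I_se_a).
\]

In the CR case $A=T(\xi,\cdot)$ is symmetric and anti-commutes with $J$, and
\begin{equation}\label{e:CRtr}
\cT(X,Y)=A(JX,Y),\qquad \cR=-\Ric(J\cdot,J\cdot)=-\Ric+4(n-1)\cT.
\end{equation}
Moreover, for complex vectors $W_1,W_2,W_3$ of type $(1,0)$,
\begin{equation}\label{e:R20}
R(W_1,W_2,W_3,X)=2i\big[g(W_1,X)A(W_2,W_3)-g(W_2,X)A(W_1,W_3)\big].
\end{equation}

In the qc case the endomorphisms $T(\xi_s,\cdot)$ are determined by two trace-free symmetric tensors $T^0$ and $U$. Summing over $s$ the formulas of \cite[Section 2.4]{IPV3} for $T(\xi_s,I_sX,Y)$ and for the Ricci-type tensors $\zeta_s$ gives the last two of the identities
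\begin{equation}\label{e:qctr}
\begin{gathered}
\Ric=(2n+2)T^0+(4n+10)U+2(n+2)Sg,\\
\cT=T^0-3U,\qquad \cR=(2n-2)T^0-6(2n+1)U-6nSg.
\end{gathered}
\end{equation}

\subsection{A divergence identity}

For a smooth function $f$ let $D$ be the symmetric part of its horizontal Hessian and $D_0$ the trace-free part of $D$. By \eqref{e:Ricci},
\begin{equation}\label{e:D}
D(X,Y)=\nabla^2f(X,Y)+\sum_sdf(\xi_s)\omega_s(X,Y),\qquad D_0=D+\frac{\lap f}{N}\,g.
\end{equation}
The operator $\Upsilon D=\sum_sD(I_s\cdot,I_s\cdot)$ is self-adjoint with eigenvalues $k$ and $-1$. Hence the trace-free symmetric tensor
\[
B=mD_0+3\Upsilon D_0
\]
satisfies
\begin{equation}\label{e:coercive}
g(B,D_0)\ge(m-3)|D_0|^2,\qquad |B|\le(m+3k)|D_0|.
\end{equation}
Notice that $m-3=(k+1)(n-1)$ is positive for $n\ge2$.

The next lemma is a pointwise combination of the Bochner formulas of \cite{Gr,IPV1} with the identities behind the positivity of the Paneitz type operators in \cite{GL,IPV2}. We derive it directly.

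\begin{lemma}\label{l:div}
Let $n\ge2$ and $c_n=nm-n-2>0$. Then
\begin{equation}\label{e:divB}
\dv B(X)=c_n\Big[\cL(X,\nabla f)-\frac1n\,X(\lap f)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Put $\cZ(X)=\sum_s\nabla^2f(I_sX,\xi_s)$, so that $\sum_s\nabla^2f(\xi_s,I_sX)=\cZ(X)-\cT(X,\nabla f)$. The third Ricci identity gives
\[
\nabla^3f(e_a,X,e_a)=-X(\lap f)+\Ric(X,\nabla f)+2\big[\cZ(X)-\cT(X,\nabla f)\big].
\]
The sum in \eqref{e:D} contributes $\cZ(X)$ to the divergence. Hence
\begin{equation}\label{e:div1}
\dv D(X)=-X(\lap f)+3\cZ(X)+(\Ric-2\cT)(X,\nabla f).
\end{equation}
Next, $\nabla^2f(e_a,I_se_a)=-N\,df(\xi_s)$ and $\sum_sI_sI_tI_s=(k-2)I_t$. The same Ricci identity therefore gives
\[
\sum_s\nabla^3f(e_a,I_sX,I_se_a)=-N\cZ(X)+\cR(X,\nabla f)+2(k-2)\big[\cZ(X)-\cT(X,\nabla f)\big].
\]
Since $\Upsilon\omega_t=(2-k)\omega_t$, the sum in \eqref{e:D} now contributes $(2-k)\cZ(X)$, and
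\begin{equation}\label{e:div2}
\dv\Upsilon D(X)=-m\cZ(X)+\big(\cR+2(2-k)\cT\big)(X,\nabla f).
\end{equation}
We have $B=mD+3\Upsilon D+\frac{n+2}n(\lap f)g$. The form $\cZ$ cancels from its divergence, leaving
\[
\dv B(X)=-\frac{c_n}nX(\lap f)+\big(m\Ric+3\cR+(12-6k-2m)\cT\big)(X,\nabla f).
\]
If $k=1$, then $c_n=2(n^2-1)$ and by \eqref{e:CRtr} the last tensor is $2(n-1)(\Ric+4\cT)$. If $k=3$, then $c_n=2(2n+1)(n-1)$ and by \eqref{e:qctr} it is
\[
4(2n+1)(n-1)Sg+4(2n+3)(n-1)T^0+8(2n-1)(n+2)U.
\]
In both cases it equals $c_n\cL$.
\end{proof}

\subsection{The eigenfunction near the characteristic set}

Extend $H$, $g$ and the volume smoothly to a slightly larger manifold. Let $\rho$ be a smooth defining function of $\partial M$, positive in the interior of $M$, and let $\mathcal C=\{\rho=0,\ \nabla\rho=0\}$ be the characteristic set. Denote by $W_0$ the closure of the smooth functions supported in the interior, in the norm $\|u\|_{L^2}+\|\nabla u\|_{L^2}$. It contains every Lipschitz function which vanishes on $\partial M$. We use the following standard facts on H\"ormander operators.
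\begin{enumerate}[label=(\roman*)]
\item There is $f\in W_0$ with $\lap f=\lambda_1f$ which is smooth and positive in the interior \cite{Ho,Bo}. It is bounded, by the Sobolev inequality and Moser's iteration.
\item The function $f$ is smooth up to $\partial M\setminus\mathcal C$ and vanishes there \cite{KN,De}.
\item The function $f$ tends to zero at every boundary point at which the complement of $M$ has positive lower density with respect to Carnot--Carath\'eodory balls \cite{Da}.
\end{enumerate}
Fact (iii) applies at each $q\in\mathcal C$. Indeed, the Carnot--Carath\'eodory ball of radius $\tau$ about $q$ contains a Riemannian ball of radius $\tau^2/C$ \cite{NSW}, hence a point $q'$ with $\rho(q')\le-\tau^2/C$. On the ball of radius $2\tau$ we have $|\nabla\rho|\le C\tau$. Thus $\rho<0$ on a Carnot--Carath\'eodory ball of radius $\tau/C$ about $q'$, and volume doubling gives the density. Consequently $f$ is continuous on $M$ and vanishes on $\partial M$.

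From now on $f$ denotes this eigenfunction and $n\ge2$.

\begin{lemma}\label{l:cutoff}
There are Lipschitz functions $0\le\chi_j\le1$, each vanishing near $\mathcal C$, such that $\chi_j\to1$ on $M\setminus\mathcal C$ and $\int_M|\nabla\chi_j|^2|\nabla f|^2\to0$.
\end{lemma}

\begin{proof}
The function $r=(\rho^2+|\nabla\rho|^4)^{1/4}$ vanishes exactly on $\mathcal C$, and $|\nabla r|\le C$ off $\mathcal C$. We claim that
\begin{equation}\label{e:vol}
\Vol\{r<\tau\}\le C\tau^4 .
\end{equation}
At $q\in\mathcal C$ the skew-symmetric part of the matrix $(e_ae_b\rho)$ is $-\sum_sd\rho(\xi_s)\omega_s$. This form is non-degenerate because $d\rho\ne0$. The kernel of the matrix is isotropic for it, so the matrix has rank at least $N/2\ge2$. After relabeling, the differentials of $e_1\rho$ and $e_2\rho$ are independent on $H_q$. Since $d\rho$ vanishes on $H_q$, the functions $\rho$, $e_1\rho$, $e_2\rho$ are part of a coordinate system near $q$. On $\{r<\tau\}$ they are bounded by $\tau^2$, $\tau$, $\tau$. Covering $\mathcal C$ by finitely many such charts gives \eqref{e:vol}.

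Let $\psi$ be a function of $r$ which equals $1$ for $r\le\tau$ and $0$ for $r\ge2\tau$, with $|\nabla\psi|\le C/\tau$. Test the equation $\lap f=\lambda_1f$ with $\psi^2f\in W_0$. As $f$ is bounded, for $\tau\le1$ we obtain
\[
\int_{\{r\le\tau\}}|\nabla f|^2\le C\int_M\big(\psi^2+|\nabla\psi|^2\big)f^2\le C\tau^2 .
\]
Now let $\chi_j$ be $0$ for $r\le4^{-j}$, $1$ for $r\ge2^{-j}$, and affine in $\log r$ in between. Then $|\nabla\chi_j|\le C/(jr)$. Each of the $j$ dyadic shells between $4^{-j}$ and $2^{-j}$ contributes at most $C/j^2$ to the integral in the statement.
\end{proof}

\begin{lemma}\label{l:ineq}
If \eqref{e:bdry} holds, then $D_0$ is square integrable and
\begin{equation}\label{e:ineq}
\frac{m-3}2\int_M|D_0|^2+c_n\int_M\Big[\cL(\nabla f,\nabla f)-(k+1)|\nabla f|^2\Big]\le\frac{c_n}n(\lambda_1-N)\int_M|\nabla f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:div},
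\[
\dv(B\nabla f)=g(B,D_0)+c_n\Big[\cL(\nabla f,\nabla f)-\frac{\lambda_1}n|\nabla f|^2\Big].
\]
On $\partial M\setminus\mathcal C$ we have $\nabla f=f_\nu\,\nu$ with $f_\nu=df(\nu)$. Hence $D(X,X)=f_\nu\II(X,X)$ for $X\in H\cap T\partial M$. Also $\lap f=0$ there, so $D_0=D$ and $D(\nu,\nu)=-f_\nu\cH$. It follows that
\[
B(\nabla f,\nu)=-f_\nu^2\,(m\cH-3\ell)\le0 .
\]
The field $\chi_j^2B\nabla f$ is Lipschitz on $M$ and has non-positive outward flux. The divergence theorem and \eqref{e:coercive} give
\[
\int_M\chi_j^2\dv(B\nabla f)\le-2\int_M\chi_jB(\nabla f,\nabla\chi_j)
\le\frac{m-3}2\int_M\chi_j^2|D_0|^2+C\int_M|\nabla\chi_j|^2|\nabla f|^2 .
\]
Use \eqref{e:coercive} on the left-hand side and let $j\to\infty$. Lemma \ref{l:cutoff} and Fatou's lemma yield \eqref{e:ineq}.
\end{proof}

\subsection{Vanishing of the torsion}

In this subsection we assume \eqref{e:Lich}, \eqref{e:bdry} and $\lambda_1=N$, and we work in the interior of $M$. By Lemma \ref{l:ineq},
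\begin{equation}\label{e:Obata}
\nabla^2f(X,Y)=-fg(X,Y)-\sum_sdf(\xi_s)\omega_s(X,Y),\qquad \cL(\nabla f,\nabla f)=(k+1)|\nabla f|^2 .
\end{equation}

\subsubsection{The CR case} Write $E=\nabla f$ and $a=df(\xi)$. The first equation of \eqref{e:Obata} becomes
\begin{equation}\label{e:nablaE}
\nabla_XE=-fX-aJX .
\end{equation}
Since $f>0$, the map $X\mapsto\nabla_XE$ is invertible. In particular, the set $\{E\ne0\}$ is dense. The identities \eqref{e:nablaa} and \eqref{e:rank1} below are from \cite[Section 4]{IV}; we include their short proofs.

\begin{lemma}\label{l:shape}
We have
\begin{equation}\label{e:nablaa}
\nabla a=-JE+2AE .
\end{equation}
The torsion vanishes at the zeros of $E$. On $\{E\neq0\}$ there is a smooth function $\mu$ with $AE=\mu JE$ and $|A|^2=2\mu^2$.
\end{lemma}

\begin{proof}
Here $D=\Upsilon D=-fg$. Add \eqref{e:div1} and \eqref{e:div2}, use \eqref{e:CRtr} and divide by $2n-2$. The result is $da(JX)=-df(X)+2A(JX,E)$, which is \eqref{e:nablaa}.

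The Hessian of $f$ vanishes on pairs of vectors of type $(1,0)$, and so does $\omega$. The third Ricci identity and \eqref{e:R20} then give
\begin{equation}\label{e:rank1}
g(W_1,E)A(W_2,W_3)=g(W_2,E)A(W_1,W_3)
\end{equation}
for all $W_1,W_2,W_3$ of type $(1,0)$. Differentiate \eqref{e:rank1} at a zero of $E$. As $\nabla E$ is invertible, \eqref{e:rank1} holds at that point with $E$ replaced by any horizontal vector $Y$. Given $W_2$, we can choose $Y$ and $W_1$ with $g(W_2,Y)=0\ne g(W_1,Y)$, because $n\ge2$. Thus $A=0$ at the point.

Where $E\ne0$, identity \eqref{e:rank1} shows that $AX=0$ for every $X$ orthogonal to $E$ and $JE$. As in \cite[Lemma 2.1]{MV}, the non-negative form $\cL-2g$ vanishes at $(E,E)$ and therefore has $E$ in its kernel. By \eqref{e:CRtr} the symmetric tensor $\cL-2\cT$ is $J$-invariant, so
\[
0=\cL(JE,E)=2\cT(JE,E)=-2A(E,E).
\]
Hence $AE=\mu JE$ and $AJE=\mu E$.
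\end{proof}

\begin{lemma}\label{l:CRtors}
The torsion $A$ vanishes identically, and $(\nabla^h)^2f=-fh$, where $\nabla^h$ is the Levi-Civita connection of $h$.
\end{lemma}

\begin{proof}
On $\{E\ne0\}$ we have $\nabla a=-\beta JE$ with $\beta=1-2\mu$. By \eqref{e:nablaE},
\[
\nabla^2a(X,Y)=-d\beta(X)g(JE,Y)+\beta f\omega(X,Y)-\beta a\,g(X,Y).
\]
The first Ricci identity for $a$ becomes
\[
d\beta(X)g(JE,Y)-d\beta(Y)g(JE,X)=2(\beta f+\xi a)\,\omega(X,Y).
\]
Taking $Y=JX$, with $X\neq0$ orthogonal to $E$ and $JE$, gives $\xi a=-\beta f$. Taking then $X=E$ and $Y=JE$ gives $d\beta(E)=0$. Thus $|A|$ is constant along the integral curves of $E$.

The forward integral curve through an interior point $q$ stays in $\{f\ge f(q)\}$, which is a compact subset of the interior. Along it the integral of $|E|^2$ is at most $\max f$. The curve therefore accumulates at a zero of $E$, where $A=0$ by Lemma \ref{l:shape}. Hence $A(q)=0$.

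It follows that $\beta=1$. By density, $\nabla^2f(\xi,\xi)=-f$ everywhere, while $\nabla^2f(X,\xi)=\nabla^2f(\xi,X)=df(JX)$. Since $\nabla$ is a metric connection, for $P=X+b\xi$ we obtain
\[
(\nabla^h)^2f(P,P)=\nabla^2f(P,P)+h\big(T(E+a\xi,P),P\big)=-fh(P,P)+2b\,df(JX)+2b\,\omega(E,X).
\]
The last two terms cancel.
\end{proof}

\subsubsection{The qc case} Here we use the following result of Ivanov, Petkov and Vassilev.

\begin{lemma}[{\cite[Section 3]{IPV3}}]\label{l:qctors}
Let $f$ be a non-constant smooth solution of the first equation of \eqref{e:Obata} on a connected qc manifold of dimension $4n+3\ge11$. Then $T^0=U=0$, $S=2$, and $(\nabla^h)^2f=-fh$.
\end{lemma}

This is the local part of the proof of \cite[Theorem 1.3]{IPV3}, which rests on the Ricci and Bianchi identities and on unique continuation. The completeness assumed in that theorem is needed only afterwards, in order to apply Obata's theorem. By \cite{IMV}, a qc manifold with $T^0=U=0$ and $S=2$ is locally 3-Sasakian.

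\subsection{Proof of Theorem \ref{t:main}}

Under \eqref{e:Lich} the left-hand side of \eqref{e:ineq} is non-negative, so $\lambda_1\ge N$.

A standard hemisphere has the form $\{u\ge0\}$, where $u$ is a linear function. The symmetric horizontal Hessian of $u$ is $-ug$. Hence $\II(X,X)=0$ on the boundary and $\lap u=Nu$. Thus the hemisphere satisfies the hypotheses and has $\lambda_1=N$.

Conversely, let $\lambda_1=N$. By Lemmas \ref{l:CRtors} and \ref{l:qctors}, $(\nabla^h)^2f=-fh$ in the interior. This says that the pair $(f,df)$ is parallel for a linear connection which is smooth on all of $M$, so $f$ is smooth up to the boundary. Moreover, $f>0$ in the interior and $f=0$ on $\partial M$. By Reilly's form of Obata's theorem \cite{Re}, a compact connected Riemannian manifold carrying such a function is isometric to a unit hemisphere.

It remains to identify the structure. As $M$ is Sasakian, or locally 3-Sasakian, the Reeb fields can be chosen locally as orthonormal Killing fields, with the bracket relations of $sp(1)$ if $k=3$. A local Killing field of the round sphere is the restriction of a linear field $x\mapsto K x$ with $K$ skew-symmetric. The matrices $K_s$ obtained in this way form an orthogonal complex, respectively quaternionic, structure of the Euclidean space. Thus the vertical distribution agrees locally with a Hopf distribution. By analyticity and connectedness it agrees with the same one on all of $M$. Finally, $h$ and the Reeb fields determine $\eta_s$, $H$, $g$ and $I_s$. After an orthogonal transformation, $M$ is a hemisphere of the standard Sasakian or 3-Sasakian sphere. \qed

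\section{Failure of the estimate for mean convex boundaries}

Fix $n\ge1$ and $c<1/(2n-1)$, and put
\[
\gamma=\frac{(n-1)c}{1-c},\qquad p=n+\gamma,\qquad \eps=\kappa\,\delta^{\,p-1/2}.
\]
The constant $\kappa\in(0,1]$ will be fixed in Lemma \ref{l:conf}, after which $\delta$ will tend to zero. The assumption on $c$ gives $p\ge1$ and $\gamma<1/2$. Therefore
\begin{equation}\label{e:scales}
\eps\to0,\qquad \delta^n=o(\eps)\qquad\text{as }\delta\to0 .
\end{equation}
The constants $C$ in this section are independent of $\delta$ and $\kappa$.

\subsection{A Sasakian structure with concentrated curvature}

For $(z,w)\in S^{2n+1}\subset\mathbb C^n\times\mathbb C$ write
\[
x=|z|^2,\qquad w=ye^{i\vartheta},\qquad y=\sqrt{1-x}.
\]
Let $\eta_0$ be the standard contact form of $S^{2n-1}$, pulled back by $z/|z|$, and let $\xi_0$ generate the rotations $z\mapsto e^{i\tau}z$. Then $d\eta_0=2\omega_0$, where $\omega_0$ is the K\"ahler form of the Fubini--Study metric $g_0$ on $\mathbb{CP}^{n-1}$ with Ricci tensor $2ng_0$.

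Choose a smooth non-increasing function $q$ on $[0,\infty)$ with $q=n$ near $0$, $q'<0$ on $[1,2]$ and $q=0$ on $[3,\infty)$. Choose also a cut-off function $0\le\zeta\le1$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. Set
\[
\Theta(x)=x(1-x)+\zeta(x)\,x^{1-n}\int_0^xq(\tau/\delta)\,\tau^{n-1}\,d\tau ,
\]
and, with $\varpi=\frac12\eta_0-d\vartheta$,
\[
\theta=d\vartheta+x\varpi,\qquad g=\frac{dx^2}{4\Theta}+\Theta\,\varpi^2+\frac x2\,g_0 .
\]
The Reeb field of $\theta$ is $\partial_\vartheta+2\xi_0$. The tensor $g$ is a transverse K\"ahler metric of Calabi type \cite{Ca} with K\"ahler form $\frac12d\theta=\frac12dx\wedge\varpi+\frac x2\omega_0$. We thus have a Sasakian structure on $\{0<x<1\}$.

It extends smoothly to the sphere. Near $x=0$ we have $\Theta=2x-x^2$, and the substitution $\tilde z=e^{-i\vartheta}z/\sqrt2$ turns it into the standard structure. Near $x=1$ the first two terms of $g$ are $dy^2/(1-y^2)+y^2(1-y^2)(d\vartheta-\frac12\eta_0)^2$, which is smooth at $w=0$.

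The horizontal space is the orthogonal sum of the lift of $T\mathbb{CP}^{n-1}$ and the plane with orthonormal basis
\[
e_1=2\sqrt\Theta\,\partial_x,\qquad e_2=Je_1=\Theta^{-1/2}\big(2(1-x)\xi_0-x\,\partial_\vartheta\big).
\]
For functions $u(x,\vartheta)$ the volume reduces to a constant multiple of $x^{n-1}dx\,d\vartheta$, and
\begin{equation}\label{e:grad}
|\nabla u|^2=4\Theta u_x^2+\frac{x^2}{\Theta}u_\vartheta^2 .
\end{equation}

\begin{lemma}\label{l:sas}
For small $\delta$ we have $\cL\ge(2-C\delta^n)g$ on the sphere, and $\cL\ge(C\delta)^{-1}g$ on $\{\delta\le x\le2\delta\}$.
\end{lemma}

\begin{proof}
Let $P=x^{1-n}(x^{n-1}\Theta)'$. The Ricci form of the Calabi metric is $2n\omega_0-d(P\varpi)$. Hence $\Ric=(n+1)\cL$ has the eigenvalue $-2P'$ on the span of $e_1,e_2$, and the eigenvalue $2(2n-P)/x$ on its orthogonal complement. For $x\le1/4$ we have $P=n-(n+1)x+q(x/\delta)$, so the eigenvalues are
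\[
2(n+1)-\frac2\delta\,q'(x/\delta),\qquad 2(n+1)+\frac{2\big(n-q(x/\delta)\big)}x .
\]
Both are at least $2(n+1)$, and both are at least $(C\delta)^{-1}$ on $[\delta,2\delta]$. For $x\ge1/4$ we have $P=n-(n+1)x+O(\delta^n)$ in $C^1$.
\end{proof}

\subsection{The domain}

Let $0\le\chi\le1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
\Phi(x)=\eps\,x^{-\gamma}\chi(x/\delta).
\]
On $(0,1/2]$ we have $\Theta\ge x/2$ and $\Phi^2\le\kappa^2x^{2n-1}$, so $4x^{2n-2}\Theta-\Phi^2\ge x^{2n-1}$. For small $\eps$ the function $4x^{2n-2}\Theta-\Phi^2$ stays positive up to the root $x_*$ near $1$ of the equation $4x^{2p-1}(1-x)=\eps^2$. Define $\varphi$ on $[0,x_*]$ by
\begin{equation}\label{e:phi}
\varphi'=\frac{x\,\Phi}{2\Theta\sqrt{4x^{2n-2}\Theta-\Phi^2}},\qquad\varphi(x_*)=\pi,
\end{equation}
and, taking $\vartheta\in[-\pi,\pi]$, let
\[
M=\{x\ge x_*\}\cup\{x\le x_*,\ |\vartheta|\le\varphi(x)\}.
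\]
Finally, let $y_*=\sqrt{1-x_*}$, and put $V=-y\cos\varphi$ on $[0,x_*]$ and $V=y_*$ on $[x_*,1]$. Then $\operatorname{Re}w+V(x)$ vanishes on $\partial M$.

\begin{lemma}\label{l:V}
For small $\delta$ the boundary of $M$ is smooth. With $\bar x=\max(x,\delta)$,
\begin{equation}\label{e:Vbound}
|V|\le C\eps\,\bar x^{1-p},\qquad |V'|\le C\eps\,\bar x^{1/2-p}\le C .
\end{equation}
As $\delta\to0$ we have $\varphi\to\pi/2$, $V/\eps\to V_1$ and $V'/\eps\to V_1'$ pointwise on $(0,1)$. Here $V_1$ is smooth on $(0,1]$ and
\begin{equation}\label{e:V1}
\Big(\frac{V_1}y\Big)'=\frac{x^{1/2-p}}{4y^3},\qquad V_1(1)=\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Consider first $x\ge1/2$. There \eqref{e:phi} reads
\[
\frac{d\varphi}{dy}=-\frac{\varrho}{y\sqrt{y^2-\varrho^2}},\qquad \varrho(y)=\frac\eps2(1-y^2)^{1/2-p},\qquad \varrho(y_*)=y_* .
\]
This says that the tangent line of the plane curve $w=ye^{\pm i\varphi}$ has distance $\varrho(|w|)$ from the origin. By the formula for the curvature in pedal coordinates, the curve has Euclidean curvature
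\[
\frac{\varrho'(y)}y=\eps\Big(p-\frac12\Big)(1-|w|^2)^{-p-1/2},
\]
and it meets the real axis orthogonally at $w=-y_*$. The curvature is a smooth function of $(w,\eps)$, and $y_*=\eps/2+O(\eps^3)$ is a smooth function of $\eps$. The two branches therefore form one smooth curve. It depends smoothly on $\eps$ up to $\eps=0$, where it is the imaginary axis.

On this curve $\operatorname{Re}w=-V$ is a smooth even function of $\operatorname{Im}w$ which vanishes for $\eps=0$. It is thus a smooth function of $((\operatorname{Im}w)^2,\eps)$ and, by the inverse function theorem, of $(x,\eps)$. Hence $V=\eps V_1+O(\eps^2)$ in $C^1([1/2,x_*])$, with $V_1$ smooth on $[1/2,1]$ and $V_1(1)=1/2$. In particular, $\varphi(1/2)=\pi/2+O(\eps)$.

On $[0,\delta]$ the function $\varphi$ is constant, so $\partial M$ is smooth near $x=0$. On $[\delta,1/2]$ we have $0\le\varphi'\le\eps x^{1/2-p}$. Since $p\ge1$, integration gives $|\varphi-\pi/2|\le C\eps\bar x^{1-p}\le C\sqrt\delta$ on $[0,1/2]$. As $V=y\sin(\varphi-\pi/2)$, this proves \eqref{e:Vbound}. Finally, \eqref{e:phi} shows that $\varphi'/\eps\to x^{1/2-p}/(4y^3)$ locally uniformly on $(0,1)$. The remaining claims follow.
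\end{proof}

\begin{lemma}\label{l:H}
The characteristic points of $\partial M$ are the two points with $x=0$. At the other boundary points
\begin{equation}\label{e:Hc}
\cH-c\,\ell=-(1-c)\,\kappa\,\delta^{-1/2}\,(x/\delta)^{1-p}\chi'(x/\delta).
\end{equation}
\end{lemma}

\begin{proof}
For $0<x<x_*$ the two branches of $\partial M$ are the zero sets of $F=\pm\vartheta-\varphi(x)$. By \eqref{e:grad}, $\nabla F\ne0$ and $\nu=\nabla F/|\nabla F|$. Equation \eqref{e:phi} is equivalent to
\[
dx(\nu)=-\frac{4\Theta\varphi'}{\sqrt{4\Theta\varphi'^2+x^2/\Theta}}=-x^{1-n}\Phi .
\]
The coefficients of $\nu$ depend only on $x$, so $\cH=\dv\nu=-x^{1-n}\Phi'$.

Let $X$ be the lift of a vector field on $\mathbb{CP}^{n-1}$. It commutes with $\nu$, and $|X|^2=\frac x2g_0(X,X)$. Hence $\II(X,X)=\frac12\nu|X|^2=\frac{dx(\nu)}{2x}|X|^2$. Since $\nu$ and $J\nu$ span the plane of $e_1,e_2$, we get $\cH-\ell=-(n-1)x^{-n}\Phi$. Therefore
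\[
\cH-c\,\ell=(1-c)\cH+c(\cH-\ell)=-(1-c)\,x^{1-p}\,(x^\gamma\Phi)',
\]
which is \eqref{e:Hc}. At $x=x_*$ the conormal of $\partial M$ is $dx$, and $\nabla x\ne0$. These points are non-characteristic, and \eqref{e:Hc} holds there by continuity.
\end{proof}

\subsection{A conformal change near the characteristic points}

The right-hand side of \eqref{e:Hc} is supported in $\{\delta\le x\le2\delta\}$, where the Ricci curvature is large. We remove it by a change of the contact form. This is the only step which introduces torsion.

\begin{lemma}\label{l:conf}
There is $\kappa>0$ such that for all small $\delta$ there is a smooth function $\sigma(x,\vartheta)$ with the following properties. It is supported in $\{\delta\le x\le2\delta\}$ and $|\sigma|\le C$. The contact form $\hat\theta=e^{2\sigma}\theta$ satisfies $\hat\cH-c\,\hat\ell=0$ at the non-characteristic points of $\partial M$, and $\hat\cL\ge(2-C\delta^n)\hat g$ on the sphere.
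\end{lemma}

\begin{proof}
We have $\hat g=e^{2\sigma}g$ and $\hat\xi=e^{-2\sigma}(\xi-J\nabla\sigma)$. Koszul's formula gives $\II(X,X)=\frac12\nu|X|^2+g([X,\nu]_H,X)$, where the projection to $H$ is along the Reeb field. It follows that
\[
\hat\cH=e^{-\sigma}\big(\cH+(2n+1)\,d\sigma(\nu)\big),\qquad \hat\ell=e^{-\sigma}\big(\ell+3\,d\sigma(\nu)\big).
\]
Let $G(x)$ be the right-hand side of \eqref{e:Hc}, and let $\psi\in C_0^\infty(-1,1)$ satisfy $\psi(0)=1$. Near each of the two branches $\{F=0\}$ put
\[
\sigma=-\frac{G(x)}{(2n+1-3c)\,|\nabla F|}\;F\,\psi(F/\delta),
\]
and put $\sigma=0$ elsewhere. On $\partial M$ we then have $(2n+1-3c)\,d\sigma(\nu)=-G$, that is, $\hat\cH-c\,\hat\ell=0$.

On $[\delta,2\delta]$ the quantities $\Theta/\delta$, $\varphi'$, $|\nabla F|/\sqrt\delta$ and $\sqrt\delta\,G/\kappa$ are functions of $x/\delta$ with uniformly bounded $C^2$ norms. The first and the third are also bounded away from zero. Thus $\sigma/\kappa$ is a function of $x/\delta$ and $(\pm\vartheta-\varphi(0))/\delta$ with uniformly bounded $C^2$ norm. The horizontal Hessian of $x$ is symmetric with eigenvalues $2\Theta'$ and $2\Theta/x$, and $\nabla\vartheta=-\frac x{2\Theta}J\nabla x$. In our region, then, $x$ and $\vartheta$ have horizontal gradients of size $O(\sqrt\delta)$ and bounded horizontal Hessians. By the chain rule,
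\[
|\sigma|\le C\kappa,\qquad |\nabla\sigma|^2+\big|\nabla^2\sigma|_{H\times H}\big|\le C\kappa/\delta .
\]

By the transformation laws for the Ricci tensor and the torsion \cite[Section 2]{Lee}, the $(0,2)$-tensor $\hat\cL-\cL$ is a universal linear expression in the horizontal parts of $\nabla^2\sigma$ and $d\sigma\otimes d\sigma$. Hence $|\hat\cL-\cL|\le C\kappa/\delta$. In view of Lemma \ref{l:sas} we can fix $\kappa$, independently of $\delta$, so that $\hat\cL\ge\frac12\cL$ on $\{\delta\le x\le2\delta\}$. For small $\delta$ this gives $\hat\cL\ge2\hat g$ on that set. Outside it the structure is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

We use the test function $u=u_0+V(x)$, where $u_0=\operatorname{Re}w=y\cos\vartheta$. It is Lipschitz and vanishes on $\partial M$. Let
\[
Q(u,v)=\int_M\Big[4xy^2\,u_xv_x+\frac x{y^2}\,u_\vartheta v_\vartheta-2n\,uv\Big]x^{n-1}\,dx\,d\vartheta .
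\]
This is the form of $\lap-2n$ for the \emph{standard} structure, whose gradient is given by \eqref{e:grad} with $\Theta$ replaced by $\Theta_0=x(1-x)$. For the standard structure $\lap u_0=2nu_0$. Since $u$ vanishes on $\partial M$, we get $Q(u_0,u)=0$, and so
\[
Q(u,u)=Q(V,u_0)+Q(V,V).
\]

By \eqref{e:Vbound}, $x^nV'^2/\eps\le Cx^{1/2-\gamma}$, and $V'^2/\eps\to0$ pointwise. Dominated convergence gives $Q(V,V)\le C\int_0^1x^nV'^2dx=o(\eps)$. In the other term we integrate over $\vartheta$ and find
\[
Q(V,u_0)=-4\int_0^{x_*}y\,\sin\varphi\;(x^nV)'\,dx .
\]
Here $|(x^nV)'|\le C\eps x^{-\gamma}$ by \eqref{e:Vbound}. Lemma \ref{l:V} and dominated convergence give
\[
\lim_{\delta\to0}\frac{Q(V,u_0)}\eps=-4\int_0^1y\,(x^nV_1)'\,dx=-2\int_0^1x^n\frac{V_1}y\,dx .
\]
Put $b=3/2-\gamma>1$. We integrate by parts twice, using \eqref{e:V1} and $(1/y)'=1/(2y^3)$:
\[
(n+1)\int_0^1x^n\frac{V_1}y\,dx=\bigg[\frac{2x^{n+1}V_1-x^b}{2y}\bigg]_0^1+\frac b2\int_0^1\frac{x^{b-1}}y\,dx .
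\]
The bracket vanishes at $x=0$ because $|V_1|\le Cx^{1-p}$. It vanishes at $x=1$ because $V_1(1)=1/2$, which makes its numerator $O(y^2)$. The last integral is positive. Hence there is $c_0>0$ such that $Q(u,u)\le-c_0\eps$ for all small $\delta$.

Now replace $\Theta_0$ by $\Theta$. The two agree for $x\ge1/2$. For $x\le1/2$ we have $0\le\Theta-\Theta_0\le C\delta^nx^{1-n}$, and $u_x$ is bounded by \eqref{e:Vbound}. By \eqref{e:grad} the form increases by at most $C\delta^n$. Next replace $\theta$ by $\hat\theta$. This multiplies bounded integrands by bounded factors on a set of volume $O(\delta^n)$, so the form again changes by at most $C\delta^n$. Since $\int_Mu^2$ is bounded, \eqref{e:scales} gives a constant $c_1>0$ with
\[
\lambda_1(M,\hat\theta)\le2n-c_1\eps\qquad\text{for all small }\delta .
\]

Finally, let $\tilde\theta=(1-C\delta^n)\hat\theta$. A constant rescaling leaves unchanged the $(0,2)$-tensor $\cL$ and the equation $\cH-c\,\ell=0$. By Lemma \ref{l:conf}, $\tilde\theta$ satisfies \eqref{e:Lich} for a suitable $C$. Using \eqref{e:scales} once more, we conclude that
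\[
\lambda_1(M,\tilde\theta)\le\frac{2n-c_1\eps}{1-C\delta^n}<2n
\]
when $\delta$ is small enough. \qed

\end{document}
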